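# Exact Rates of Convergence of Penalized Spline Estimators in Concave Extended Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact worst-case rate of convergence of univariate penalized spline estimators as a function of the knot spacing $\delta$ and the penalty parameter $\lambda$. For spline degree $m$, penalty order $q$ and smoothness $p$, the squared $L_2$ error has order
$$h^{2\{p\wedge(m+1)\}}+\lambda^2h^{1-2q}+(nh)^{-1},\qquad h=\delta\vee\lambda^{1/(2q)}.$$
The upper bound holds under the hypotheses of Huang and Su (2021) and improves their main result. For likelihoods with a local structure, we also replace the usual restriction $nh^2\to\infty$ by one that is necessary up to a constant. When $\lambda\ge\delta^{2q}$, it requires only that $nh$ exceed a constant, whatever the number of knots. We prove matching lower bounds and a uniform rate. The theory applies to regression, generalized and quantile regression, and the estimation of densities, hazards and drifts.

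## 1. Introduction

A penalized spline (O'Sullivan, 1986; Eilers and Marx, 1996) has two tuning parameters, the knot spacing $\delta$ and the penalty parameter $\lambda$. Much is known about how its error depends on them, but mainly through upper bounds that hold for a restricted range of the parameters.

For least squares, Claeskens, Krivobokova and Opsomer (2009) and Xiao (2019) bounded the squared shrinkage bias by $\min(\lambda^2\delta^{-2q},\lambda)$ when the unknown function has at least $q$ derivatives. Kalogridis and Van Aelst (2020) and Kalogridis, Claeskens and Van Aelst (2022) obtained this bound for robust losses, with fewer than $n^{1/2}$ knots. Huang and Su (2021), abbreviated HS, treated all concave extended linear models and all orders of smoothness. Their result requires $n\delta(\delta\vee\lambda^{1/(2q)})\to\infty$, as well as a lower bound on $\delta$ in terms of $\lambda$.

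Without a penalty, least squares splines allow nearly $n/\log n$ knots (Huang, 2003). For general losses, Cattaneo, Feng and Shigida (2024) allow nearly $n$ basis functions for unconnected piecewise polynomials, but nearly $n^{1/2}$ for splines.

This article determines both the rate and the range of tuning parameters in which it holds.

### 1.1. Concave extended linear models

We observe i.i.d. copies $\mathbf W_1,\dots,\mathbf W_n$ of $\mathbf W$. The criterion $\ell(g)=n^{-1}\sum_i l(g;\mathbf W_i)$ is concave in the function $g$ on $[0,1]$. Its expectation $\Lambda(g)$ is maximized by the unknown function $\eta_0$ (Huang, 2001). For an integer $p\ge1$, we assume that $\eta_0$ lies in the $L_2$ Sobolev space $W^p$, with
$$\sum_{j=1}^p\|\eta_0^{(j)}\|_2\le M_0. \tag{1}$$

### 1.2. Penalized spline estimators

Let $1\le q\le m$ be integers. Let $\mathbb G$ be the space of splines of degree $m$ with simple knots, bounded mesh ratio and largest knot spacing $\delta$. We also allow the smoothing spline case $\mathbb G=W^q$, for which we set $\delta=0$ and $m=q$. The estimator $\hat\eta$ is any maximizer over $\mathbb G$ of
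$$p\ell(g)=\ell(g)-\lambda J(g),\qquad J(g)=J(g,g),\quad J(f,g)=\int_0^1f^{(q)}g^{(q)}.$$
The deterministic parameters $\delta$ and $\lambda\ge0$ depend on $n$. Put $p'=p\wedge(m+1)$ and
$$h=\delta\vee\lambda^{1/(2q)},\qquad \kappa=\lambda h^{-2q}\in[0,1],\qquad \nu=nh,\qquad \gamma=1+\log\frac1{\kappa\vee h}.$$
We assume throughout that $0<h\to0$. The squared bias and the rate are
$$b^2=h^{2p'}+\lambda^2h^{1-2q},\qquad r^2=b^2+\frac1{nh}.$$

### 1.3. Overview of results

Theorem 3.1 gives the rate $r$ under the conditions of HS, provided $nh^2\to\infty$. For local likelihoods, Theorem 3.2 weakens this proviso to $nh\ge C_0\gamma$. Theorem 3.3 shows that $r$ cannot be improved for any tuning sequence in that range. Theorem 3.4 shows that the least squares estimator diverges when $nh\to\infty$ and $nh\le c_0\gamma$. We do not treat the multivariate estimators or the spectral density example in the supplement to HS.

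Several ingredients have precedents.

- For least squares smoothing splines, the boundary bias $\lambda^{1+1/(2q)}$ is due to Rice and Rosenblatt (1983) and Utreras (1988). The bias $\lambda^{p/q}$ for $p<q$ is familiar from kernel ridge regression (Fischer and Steinwart, 2020).
- Uniform rates for least squares appear in Eggermont and LaRiccia (2006) and Xiao (2019).
- The proof of Theorem 3.1 uses the convexity argument of Huang (2001) and HS, with a sup-norm inequality like Proposition 1 of Kalogridis, Claeskens and Van Aelst (2022).
- The proof of Theorem 3.2 combines three classical devices: comparison with a cut-off minimizer, the Calderón–Zygmund decomposition, and Peierls counting. Local perturbations have also been used to study least squares estimators; see Schmidt-Hieber and Zamolodtchikov (2024) and arXiv:2612.09358.

Section 2 contains the deterministic tools. Sections 3 and 4 state and prove the theorems. Sections 5–7 verify their conditions.

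### 1.4. Notation

Positive constants $c,C$ may change from line to line. They depend only on $m,p,q,M_0$, the mesh ratio and the constants in our conditions. In Theorems 3.2 and 3.3, the distribution of $\mathbf W$ may vary with $n$ if these constants are fixed. We take $n$ large throughout. A bound on $\hat\eta$ asserts that a maximizer exists with probability tending to one and that the bound holds uniformly over all maximizers. We write $\|\cdot\|_{2,I}$ and $\|\cdot\|_{\infty,I}$ for norms on $I$.

## 2. Preliminaries: splines and the penalty functional

### 2.1. Splines

The B-splines $N_j$ are nonnegative, sum to one, and are each supported on at most $m+1$ knot intervals. They have dual functionals $\varphi_j$ with $|\varphi_j(f)|\le C\|f\|_{\infty,\operatorname{supp}N_j}$ (Schumaker, 1981, Theorem 4.41). Hence $Qf=\sum_j\varphi_j(f)N_j$ is a projector onto the spline space.

For a knot interval $I$, let $\tilde I$ consist of $I$ and the $m$ intervals on either side. On $I$, the spline $Qf$ depends only on $f|_{\tilde I}$, and $\|Qf\|_{\infty,I}\le C\|f\|_{\infty,\tilde I}$. Subtracting a Taylor polynomial and applying Markov's inequality for polynomials gives, for $1\le j\le m+1$,
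$$
\begin{aligned}
\|Qf-f\|_{\infty,I}&\le C|I|^{j-1/2}\|f^{(j)}\|_{2,\tilde I},\\
\|(Qf)^{(q)}\|_{2,I}&\le C|I|^{j-q}\|f^{(j)}\|_{2,\tilde I}\quad(j\le q),\\
\|(Qf-f)^{(q)}\|_{2,I}&\le C|I|^{j-q}\|f^{(j)}\|_{2,\tilde I}\quad(j>q).
\end{aligned}\tag{2}
$$

### 2.2. Blocks

Let $K$ be the power of two with $2h\le1/K<4h$. Let $x_k$ be a knot nearest to $k/K$, or $x_k=k/K$ if $\delta=0$. The *blocks* $I_k=(x_{k-1},x_k]$, $1\le k\le K$, have lengths in $[h,5h]$. A *run* $D$ is a set of consecutive blocks, and $|D|$ is their number. Let $\mathbb H\subset\mathbb G$ be the space of degree-$m$ splines with knots $x_k$.

For $u\in W^q$, define
$$d_k(u)^2=h^{2q-1}\|u^{(q)}\|_{2,I_k}^2,\qquad a_k(u)^2=h^{-1}\|u\|_{2,I_k}^2+d_k(u)^2,$$
$$\|u\|_h^2=h\sum_ka_k(u)^2=\|u\|_2^2+h^{2q}J(u).$$
We omit the argument $u$ when it is clear.

**Lemma 2.1.** *Let $u\in W^q$.*

*(a) For $0\le j<q$ and $\alpha>0$,*
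$$h^j\|u^{(j)}\|_{\infty,I_k}\le\alpha d_k+C_\alpha h^{-1/2}\|u\|_{2,I_k}.$$
*Also $\|u'\|_{2,I_k}\le Ch^{-1/2}a_k$.*

*(b) For a run $D$ of length $L$,*
$$\max_Da_k\le C_1\Big\{L^{-1}\sum_Da_k+L^{q-1/2}\Big(\sum_Dd_k^2\Big)^{1/2}\Big\}.$$

*(c) If $u\in\mathbb G$, then $a_k^2\le C(h^{-1}\|u\|_{2,I_k}^2+\kappa d_k^2)$.*

*(d) There are constants $k_0\in\mathbb N$ and $c_1\in(0,1]$ with the following property. Divide each block into $k_0$ equal half-open intervals, called pieces. If $u\in\mathbb G$, then for each $k$ either $\kappa d_k^2\ge c_1a_k^2$, or $|u|\ge c_1a_k$ throughout some piece of $I_k$.*

*Proof.* Part (a) rescales the usual Sobolev interpolation inequalities. Part (b) rescales $\|u\|_\infty\le C(\|u\|_1+\|u^{(q)}\|_2)$. Part (c) is trivial if $\kappa=1$. Otherwise $h=\delta$, and Markov's inequality applies on each knot interval.

For (d), if $\kappa d_k^2/a_k^2$ is small enough, then (c) gives $\|u\|_{\infty,I_k}\ge ca_k$. By (a), the oscillation of $u$ on a piece is at most $Ck_0^{-1/2}a_k$. Take $k_0$ large. ∎

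In particular, $\|u\|_\infty\le Ch^{-1/2}\|u\|_h$, and $\|u\|_h^2\asymp\|u\|_2^2+\lambda J(u)$ on $\mathbb G$.

**Lemma 2.2 (Cut-off).** *Let $V$ be a run of $w=4m+1$ blocks and let $u\in\mathbb G$. There is $v\in\mathbb G$ that equals $u$ to the left of $V$, vanishes to the right of $V$, and satisfies*
$$\max_{k\in V}\{a_k(v)\vee\|v\|_{\infty,I_k}\}\le C_2\max_{k\in V}a_k(u).$$
*The same holds with left and right exchanged.*

*Proof.* Let $\chi$ be smooth, equal to one left of the middle block and to zero right of it, with $|\chi^{(j)}|\le Ch^{-j}$ for $j\le q$. If $\delta=0$, take $v=\chi u$ and use Lemma 2.1(a).

Otherwise take $v=Q(\chi u)$, where $Q$ projects onto $\mathbb G$. By locality, $v=u$ through the first $m$ blocks of $V$, and $v=0$ from the last $m$ blocks onward. On the remaining blocks, $v$ depends only on $\chi u$ within $V$. Apply the sup-norm bound for $Q$, (2) with $j=q$, and Lemma 2.1(a). ∎

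### 2.3. The penalty functional

Let $\eta^*=Q\eta_0$, where $Q$ now projects onto $\mathbb H$, and put $\zeta=\eta^*-\eta_0$. The bias is governed by the derivative of the penalty at $\eta^*$, which can be much smaller than the value of the penalty suggests.

**Lemma 2.3.** *There are numbers $\beta_k$ and linear functionals $T_k$, with $T_k(u)$ depending only on $u|_{I_k}$, such that*
$$2\lambda J(\eta^*,u)=h\sum_kT_k(u),\qquad |T_k(u)|\le\beta_ka_k(u),\qquad\|\zeta\|_{\infty,I_k}\le\beta_k,$$
$$h\sum_k\beta_k^2\le Cb^2,\qquad \beta:=\max_k\beta_k\le C(h^{p'-1/2}+\lambda h^{-q}).$$
*If $\eta_0^{(p')}$ is bounded, then $\beta=O(h^{p'}+\lambda h^{-q})$. Moreover, $J(\eta^*)\le C(1+h^{-2q}b^2)$.*

*Proof.* Put $e_k=h^{p'-1/2}\|\eta_0^{(p')}\|_{2,\tilde I_k}$, so that $h\sum e_k^2\le Ch^{2p'}$. By (2), $\|\zeta\|_{\infty,I_k}\le Ce_k$.

If $p'\le q$, then $d_k(\eta^*)\le Ce_k$. Split the integral $J(\eta^*,u)$ over the blocks and take $\beta_k=Ce_k$.

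If $p'>q$, then $d_k(\zeta)\le Ce_k$. Integration by parts gives
$$J(\eta^*,u)=J(\zeta,u)-\int_0^1\eta_0^{(q+1)}u^{(q-1)}+\big[\eta_0^{(q)}u^{(q-1)}\big]_0^1.$$
Split the integrals over the blocks, and assign the boundary terms to $I_1$ and $I_K$. By Lemma 2.1(a), we may take
$$\beta_k=C\big\{e_k+\kappa h^{q+1/2}\|\eta_0^{(q+1)}\|_{2,I_k}+\kappa h^q\mathbf 1(k\in\{1,K\})\big\}.$$
All the assertions follow, since $\kappa^2h^{2q+1}=\lambda^2h^{1-2q}$. ∎

## 3. Statement of the master theorems

### 3.1. Upper bounds

The first two conditions are those of HS. Write $\dot\ell[g;u]$ for the right derivative of $\ell(g+\alpha u)$ at $\alpha=0$. Let $\bar\eta$ maximize $\Lambda-\lambda J$ over $\mathbb G$.

**Condition 3.1.** There are $B,M_1,M_2>0$ such that, whenever $\|u\|_\infty\le B$,
$$-M_1\|u\|_2^2\le\Lambda(\eta_0+u)-\Lambda(\eta_0)\le-M_2\|u\|_2^2.$$

**Condition 3.2.** (i) We have
$$\sup_{u\in\mathbb G}\frac{|\dot\ell[\bar\eta;u]-2\lambda J(\bar\eta,u)|^2}{\|u\|_2^2+\lambda J(u)}=O_P\Big(\frac1{nh}\Big).$$

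(ii) There are $B,M>0$ such that, with probability tending to one, $\dot\ell[\bar\eta+u;u]-\dot\ell[\bar\eta;u]\le-M\|u\|_2^2$ for all $u\in\mathbb G$ with $\|u\|_\infty\le B$.

**Theorem 3.1.** *Let $\delta>0$, and assume Conditions 3.1 and 3.2. If $nh^2\to\infty$, then $\|\hat\eta-\eta_0\|_\infty=o_P(1)$ and*
$$\|\hat\eta-\eta_0\|_2^2=O_P(r^2),\qquad J(\hat\eta)=O_P(1+h^{-2q}r^2).\tag{3}$$

The restriction $nh^2\to\infty$ cannot be dropped under these conditions alone; see Remark 4.1. To go further, we split the likelihood into a score and a local convex remainder.

**Condition 3.3.** For $u\in W^1$,
$$l(\eta_0+u;\mathbf W)-l(\eta_0;\mathbf W)=S(u)-R(u),$$
$$S(u)=\int u\,ds,\qquad R(u)=\int\rho(x,u(x))\,\mu(dx).$$
Here $s$, $\rho$ and the finite measure $\mu$ on $(0,1]$ depend measurably on $\mathbf W$. The function $\rho(x,\cdot)$ is convex, lower semicontinuous and $[0,\infty]$-valued, and $\rho(x,0)=0$. There are $B\in(0,1]$ and $M\ge1$ such that every left-continuous, piecewise $W^1$ function $u$ with $\|u\|_\infty\le B$ satisfies
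$$\mathbb Ee^{S(u)}\le1+M\|u\|_2^2,\qquad\mathbb Ee^{R(u)}\le1+M\|u\|_2^2,\qquad\mathbb ER(u)\ge\|u\|_2^2/M.\tag{4}$$

Usually $ds$ is a signed measure. In general, $s$ need only have square-integrable paths, and $S$ is defined piece by piece by
$$S(u\mathbf 1_{(y,z]})=u(z)\{s(z)-s(y)\}-\int_y^zu'(x)\{s(x)-s(y)\}\,dx.\tag{5}$$

**Theorem 3.2.** *Assume Condition 3.3. There is a constant $C_0\ge1$ for which the following hold.*

*(i) If $nh\ge C_0\gamma$, then (3) holds.*

*(ii) If $nh\ge C_0\{1+\log(1/h)\}$, then*
$$\|\hat\eta-\eta_0\|_\infty=O_P\Big(h^{p'-1/2}+\lambda h^{-q}+\sqrt{\frac{\log(1/h)}{nh}}\Big).$$
*If $\eta_0^{(p')}$ is bounded, $h^{p'-1/2}$ may be replaced by $h^{p'}$.*

### 3.2. Lower bounds

**Theorem 3.3.** *Suppose that every function satisfying (1) is, up to an additive constant, the true function of some distribution in the model. Suppose that these distributions satisfy Condition 3.3 with common constants. Suppose also that $\mathbb ES(u)^2\ge\|u\|_2^2/M$ for every $u\in W^1$ supported in an interval of length $1/M$.*

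*If $nh\ge C_0\gamma$, there are $c>0$ and a sequence of these distributions such that*
$$\liminf_n\mathbb P(\|\hat\eta-\eta_0\|_2\ge cr)>0.$$

**Theorem 3.4.** *Consider least squares regression with uniform design, independent standard normal errors and any fixed $\eta_0$ satisfying (1). There is $c_0>0$ such that, if $nh\to\infty$ and $nh\le c_0\gamma$, then $\|\hat\eta-\eta_0\|_2\to\infty$ in probability.*

### 3.3. Summary

Corollary 3.3 of HS bounds $\|\hat\eta-\eta_0\|_2^2+\lambda J(\hat\eta)$ by
$$\delta^{2p'}+\lambda\delta^{2\{(p'-q)\wedge0\}}+(nh)^{-1},$$
provided this quantity is $o(\delta)$. That proviso implies $nh^2\to\infty$. Both $r^2$ and $\lambda$ are at most a constant times the displayed quantity, so Theorem 3.1 contains their corollary. Table 1 compares the bias terms.

*Table 1. Squared bias. The variance term is $(nh)^{-1}$ in every row.*

| Smoothness | Penalty | Bound of HS | Exact order |
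|---|---|---|---|
| $p\le q$ | $\lambda\le\delta^{2q}$ | $\delta^{2p}$ | $\delta^{2p}$ |
| $p\le q$ | $\lambda\ge\delta^{2q}$ | $\lambda\delta^{2p-2q}$ | $\lambda^{p/q}$ |
| $p>q$ | $\lambda\le\delta^{2q}$ | $\delta^{2p'}+\lambda$ | $\delta^{2p'}+\lambda^2\delta^{1-2q}$ |
| $p>q$ | $\lambda\ge\delta^{2q}$ | $\lambda$ | $\lambda^{1+1/(2q)}$ |

In the last two rows, the shrinkage term is smaller by a factor $h$ than the bound $\min(\lambda^2\delta^{-2q},\lambda)$ cited in Section 1.

Within the range $nh\ge C_0\gamma$, the theorems characterize the tunings that attain the optimal squared error $n^{-2p/(2p+1)}$ of Stone (1982).

- If $p\le q$, the condition is $h\asymp n^{-1/(2p+1)}$. With the right $\lambda$, the knots can be arbitrarily dense.
- If $q<p\le m+1$, the condition is $\delta\asymp n^{-1/(2p+1)}$ and $\lambda=O(\delta^{p+q-1/2})$.

Finally, $\gamma=1$ when $\lambda\ge\delta^{2q}$. In that case Theorem 3.2 covers every sequence for which $r\to0$.

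## 4. Proof of the master theorems

By Lemma 2.3, (3) follows once we prove
$$\|\hat\eta-\eta^*\|_h=O_P(r).\tag{6}$$

### 4.1. Proof of Theorem 3.1

Write $p\Lambda=\Lambda-\lambda J$. Let $u\in\mathbb G$ satisfy $\|u\|_h=Ab$, where $A$ is a constant. Since $b^2\le2h^2$, we have $\|u\|_\infty+\|\zeta\|_\infty\to0$. Condition 3.1 and Lemmas 2.1(c) and 2.3 give
$$
\begin{aligned}
p\Lambda(\eta^*+u)-p\Lambda(\eta^*)
&\le-M_2\|u+\zeta\|_2^2+M_1\|\zeta\|_2^2-\lambda J(u)+Cb\|u\|_h\\
&\le\{-cA^2+C(1+A)\}b^2.
\end{aligned}
$$
This is negative for large $A$. By concavity, $\bar\eta$ exists and $\|\bar\eta-\eta^*\|_h\le Ab$.

Next let $\|u\|_h=A\nu^{-1/2}$. Then $\|u\|_\infty\le CA(nh^2)^{-1/2}\to0$. By Condition 3.2, the derivative of $p\ell$ at $\bar\eta+u$ in direction $u$ is at most $\{-cA^2+O_P(1)A\}/\nu$, uniformly in such $u$. Concavity gives $\|\hat\eta-\bar\eta\|_h=O_P(\nu^{-1/2})$. This proves (6). Uniform consistency follows because $h^{-1/2}r\to0$. ∎

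**Remark 4.1.** Let $\lambda=0$, and let $\delta$ be any sequence with $n\delta^2\to0$. Choose a subsequence with $\sum n_i\delta_{n_i}^2<\infty$ and $\sum1/n_i\le1$. Let $X$ be uniform. Let $Y$ be symmetric and independent of $X$, with $|Y|=2(m+1)n_i\delta_{n_i}$ with probability $1/n_i$, and $Y=0$ otherwise. Then $\mathbb EY^2<\infty$, and
$$l(g;X,Y)=Yg(X)-\int_0^1(1+g^2)^{1/2}$$
satisfies Conditions 3.1 and 3.2 with $\eta_0=\bar\eta=0$.

For $n=n_i$, with probability at least $1-e^{-1}$, some $|Y_j|\ge2(m+1)n\delta$. Choose a B-spline $N$ with $N(X_j)\ge1/(m+1)$. By symmetry, $|n^{-1}\sum_kY_kN(X_k)|\ge2\delta$ with conditional probability at least $1/2$. Since $\int N\le\delta$, the criterion is then unbounded along multiples of $N$, and no estimator exists.

### 4.2. Local bounds for the criterion

Assume Condition 3.3 from now on. Let $S_n$ and $R_n$ be the sample averages of $S$ and $R$. Up to an additive constant, $-p\ell(\eta^*+u)=h\sum_kF_k(u)$, where
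$$F_k(u)=h^{-1}\big\{R_n((u+\zeta)\mathbf 1_{I_k})-S_n(u\mathbf 1_{I_k})\big\}+\kappa d_k(u)^2+T_k(u).$$

Condition (4) implies $\mathbb ES(u)=0$, $\mathbb ES(u)^2\le C\|u\|_2^2$ and $\mathbb ER(u)\le M\|u\|_2^2$ for $\|u\|_\infty\le B$. Convexity of $\rho$ gives, for any Borel set $A$ and $t>0$,
$$
\begin{aligned}
R(u\mathbf 1_A)&\le R(t\mathbf 1_A)+R(-t\mathbf 1_A)&&\text{if }|u|\le t\text{ on }A,\\
R(u\mathbf 1_A)&\ge(t'/t)R(\pm t\mathbf 1_A)&&\text{if }\pm u\ge t'\ge t\text{ on }A.
\end{aligned}\tag{7}
$$
It therefore suffices to control $R_n$ at step functions.

Let $\pi_k$ be the average of the uniform distribution on $I_k$ and the point mass at $x_k$. For $0<t\le B$, define
$$\xi_k^2=h^{-2}\int S_n(\mathbf 1_{(x_{k-1},y]})^2\,\pi_k(dy),$$
$$U_k(t)=\frac1{ht}\sum_{A,\pm}\big|R_n(\pm t\mathbf 1_A)-\mathbb ER(\pm t\mathbf 1_A)\big|,\qquad Z_k(t)=\xi_k+U_k(t),$$
where $A$ ranges over the pieces of $I_k$. By (5) and Lemma 2.1(a),
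$$|S_n(u\mathbf 1_{I_k})|\le Ch\xi_ka_k(u),\qquad\mathbb E\xi_k^2\le C/\nu.\tag{8}$$
By (7),
$$h^{-1}R_n(u\mathbf 1_{I_k})\le10Mt^2+tU_k(t)\quad\text{if }|u|\le t\text{ on }I_k.\tag{9}$$

The next lemma does not require independence between blocks.

**Lemma 4.1.** *For any set $\mathcal K$ of $L$ blocks, $0<t\le B$ and $0<y\le1$,*
$$\mathbb P\Big(\sum_{k\in\mathcal K}Z_k(t)>yL\Big)\le(Ce^{-c\nu y^2})^L.$$

*Proof.* The function $x\mapsto\cosh\sqrt x$ is convex. Hence, for $0<\theta\le B$,
$$\prod_{\mathcal K}\cosh(\theta\nu\xi_k)\le\int\prod_{\mathcal K}\cosh\{\theta nS_n(\mathbf 1_{(x_{k-1},y_k]})\}\prod_{\mathcal K}\pi_k(dy_k).$$
The integrand is the average, over all choices of signs, of $\exp\{nS_n(u)\}$ with $u=\theta\sum\pm\mathbf 1_{(x_{k-1},y_k]}$. By (4), its expectation is at most $\exp(5M\theta^2\nu L)$. Use $e^x\le2\cosh x$ and Markov's inequality, with $\theta$ a small multiple of $y$. This gives $\mathbb P(\sum\xi_k>yL/2)\le(2e^{-c\nu y^2})^L$.

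Grouping the pieces by the signs of their deviations gives
$$\sum_{\mathcal K}U_k(t)\le\frac4{ht}\max_{A,\pm}|R_n(\pm t\mathbf 1_A)-\mathbb ER(\pm t\mathbf 1_A)|,$$
where $A$ now ranges over the $2^{k_0L}$ unions of pieces. The variable $G=(B/t)R(\pm t\mathbf 1_A)$ satisfies $0\le G\le R(\pm B\mathbf 1_A)$, so $\mathbb E(e^G-1)\le5MhL$. For $|\theta|\le1$, we have $e^{\theta G}\le1+\theta G+\theta^2(e^G-1)$, and therefore
$$\mathbb Ee^{\theta(G-\mathbb EG)}\le\exp(5M\theta^2hL).$$
Chernoff's bound and a union bound give $\mathbb P(\sum U_k(t)>yL/2)\le(Ce^{-c\nu y^2})^L$. ∎

**Lemma 4.2.** *There are constants $0<c_*\le1\le C_*$ such that, for $\beta_k\le t\le B$, $t>0$ and all $u\in\mathbb G$,*
$$F_k(u)\ge\tfrac12\kappa d_k^2+\big[c_*t-C_*\{Z_k(t)+\beta_k\}\big]a_k-C_*t^2.$$

*Proof.* Put $c_*=c_1/(2Mk_0)$. By (8) and Lemma 2.3, it suffices to show
$$\tfrac12\kappa d_k^2+h^{-1}R_n((u+\zeta)\mathbf 1_{I_k})\ge\{c_*t-U_k(t)\}a_k-2t^2/c_1.$$
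If $c_1a_k\le2t$, the right side is nonpositive. Otherwise apply Lemma 2.1(d). In its first alternative, $\kappa d_k^2/2\ge ta_k$. In its second, $u+\zeta$ has constant sign and modulus at least $c_1a_k/2\ge t$ on some piece. Then (4) and (7) bound the remainder term below by $(c_1a_k/2)\{t/(Mk_0)-U_k(t)\}$. ∎

### 4.3. Confining large errors

Fix, in this order,
$$c_2=\frac{c_*}{4C_*(1+C_1)},\qquad C_3=\frac{2(10M+1+C_*)}{c_*},$$
$$\Gamma=2wC_3,\qquad\Gamma'=1+C_2\Gamma,\qquad t_0=B/\Gamma'.$$
Consider a level $t\in(0,t_0]$ with $\beta\le c_2t$, and put $Z_k=Z_k(t)+Z_k(\Gamma't)$. Call a set $\mathcal K$ of blocks *bad* if $\sum_{\mathcal K}Z_k>c_2t|\mathcal K|$. Lemma 4.1 gives
$$\mathbb P(\mathcal K\text{ is bad})\le\varpi^{|\mathcal K|},\qquad\varpi=Ce^{-c\nu t^2}.\tag{10}$$

A dyadic run has the form $\{(i-1)2^j+1,\dots,i2^j\}$. The maximal bad dyadic runs are called *clusters*, and they are disjoint. Blocks outside the clusters are *regular* and satisfy $Z_k\le c_2t$.

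In this subsection, suppose that the full set of blocks is not bad, and that either $\kappa>0$ or there are no clusters. The dyadic parent of a cluster $D$ is not bad, so
$$\sum_DZ_k\le2c_2t|D|.\tag{11}$$

On a regular block, Lemma 4.2 gives
$$F_k(u)\ge\tfrac12c_*ta_k-C_*t^2.\tag{12}$$
On a cluster $D$ of length $L$, Lemma 2.1(b) and (11) give
$$\sum_DZ_ka_k\le2C_1c_2t\Big\{\sum_Da_k+L^{q+1/2}\Big(\sum_Dd_k^2\Big)^{1/2}\Big\}.$$
Insert this into Lemma 4.2, and absorb the last term in $\frac12\kappa\sum d_k^2$ by Young's inequality. We obtain
$$\sum_DF_k(u)\ge\tfrac12c_*t\sum_Da_k-Ct^2\omega(D),\qquad\omega(D)=\kappa^{-1}|D|^{2q+1}\ge|D|.\tag{13}$$

By (12) and (13), the convex, lower semicontinuous functional $\sum F_k$ is coercive on $\mathbb G$. It is finite at zero, so it has a minimizer. Let $\hat u=\hat\eta-\eta^*$ be any minimizer. For a run $E$, let $\omega(E)$ be the sum of $\omega(D)$ over the clusters contained in $E$.

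**Lemma 4.3.** *There is a family of disjoint runs $E$ with the following properties. Each cluster is contained in one of the runs. Every block outside the runs has $a_k(\hat u)\le\Gamma t$. Each run satisfies*
$$|E|+t^{-1}\sum_Ea_k(\hat u)\le C\{1+\omega(E)\}.\tag{14}$$

*Proof.* Call a block *quiet* if it is regular and $a_k(\hat u)\le\Gamma t$. Delete every block that belongs to a run of $w$ quiet blocks. Take the maximal runs of what remains. The first two properties are immediate.

Fix one such run $E$. On each side, it either reaches an end of $[0,1]$ or adjoins a window of $w$ quiet blocks. Lemma 2.2 gives $v\in\mathbb G$ that vanishes on $E$ and equals $\hat u$ outside $E$ and these windows.

On the windows, $a_k(v)\le C_2\Gamma t$ and $|v+\zeta|\le\Gamma't$. Thus (8) and (9), the latter at level $\Gamma't$, give $F_k(v)\le Ct^2$ there. Also $F_k(\hat u)\ge-C_*t^2$ there, by (12). Minimality of $\hat u$, followed by (9) and (11), yields
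$$\sum_EF_k(\hat u)\le\sum_EF_k(0)+Ct^2\le(10M+1)t^2|E|+Ct^2.$$
Put $\Sigma=t^{-1}\sum_Ea_k(\hat u)$. By (12) and (13),
$$\Sigma\le C_3|E|+C\{1+\omega(E)\}.$$

Every $w$ consecutive blocks of $E$ include one that is not quiet. Such a block either lies in a cluster or has $a_k(\hat u)>\Gamma t$. Hence
$$|E|/w\le1+\omega(E)+\Sigma/\Gamma.$$
Since $\Gamma=2wC_3$, the last two inequalities imply (14). ∎

### 4.4. Proof of Theorem 3.2

*Part (ii).* Take $t=\beta/c_2+C'\{\log(1/h)/\nu\}^{1/2}$, with $C'$ large enough that $K\varpi\to0$. If $C_0$ is large, then $t\le t_0$. By (10), with probability tending to one no single block is bad, so there are no clusters. Lemma 4.3 gives $\max_ka_k(\hat u)\le Ct$. Now apply Lemmas 2.1(a) and 2.3.

*Part (i).* Take $t=t_0$, and let $C_0$ be large. If $\kappa\le h$, there are again no clusters with probability tending to one. If $\kappa>h$, the full set of blocks is bad with probability at most $\varpi^K\to0$. In either case, Section 4.3 applies with probability tending to one.

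*Step 1: a quadratic bound on regular blocks.* Let $\mathcal T=\{t_02^{-j}:j\ge0\}$. Let $\tau_k$ be the largest $t'\in\mathcal T$ with $Z_k(t')\vee\beta_k>c_2t'$, or zero if there is none. Lemma 4.1 gives
$$\mathbb E\tau_k^2\le C\beta_k^2+C\sum_{t'\in\mathcal T}t'^2e^{-c\nu t'^2}\le C(\beta_k^2+\nu^{-1}).\tag{15}$$

On a regular block, $\tau_k\le t_0/2$, and (12) holds at every level $t'\in\mathcal T$ above $\tau_k$. We claim that
$$F_k(u)\ge c\min(a_k,a_k^2)-C\tau_k^2.\tag{16}$$
This is clear if $a_k=0$. Otherwise put $A=4C_*/c_*$. If $a_k<2A\tau_k$, use (12) at level $2\tau_k$. If $a_k\ge2A\tau_k$, use the largest $t'\in\mathcal T$ with $At'\le a_k$. This level exceeds $\tau_k$ and is at least $\min\{t_0,a_k/(2A)\}$, and (12) gives $F_k\ge c_*t'a_k/4$. This proves (16).

*Step 2: summation.* Let $\Omega=\sum_E\omega(E)^2$, where the sum is over the runs of Lemma 4.3. Every nonzero $\omega(E)$ is at least one. Minimality of $\hat u$, (13) and (16) give
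$$h\sum_k\min\{a_k(\hat u),a_k(\hat u)^2\}\le C\Big\{R_n(\zeta)+h\sum_k\tau_k^2+h\Omega\Big\}.$$
By (14), $a_k(\hat u)\le C$ outside the runs with $\omega(E)>0$. On each such run, $\sum_Ea_k(\hat u)^2\le C\omega(E)^2$. Therefore
$$\|\hat u\|_h^2\le C\Big\{R_n(\zeta)+h\sum_k\tau_k^2+h\Omega\Big\}.\tag{17}$$
The first two terms have expectation $O(r^2)$, by (4), (15) and Lemma 2.3. It remains to bound $\Omega$ when $\kappa>h$.

*Step 3: counting clusters.* Suppose $\omega(E)>0$. The numbers $1/(2L)$ sum to one over $L=1,2,4,\dots$. Hence, for some such $L$, the clusters of length $L$ contribute at least $\omega(E)/(2L)$ to $\omega(E)$. If there are $j$ of them, then
$$\omega(E)\le jH_L,\qquad|E|\le C_4jH_L,\qquad\text{where }H_L=2\kappa^{-1}L^{2q+2}$$
and $C_4\ge1$. Thus $E$ determines a family of $j$ disjoint bad runs of length $L$, all starting within $C_4jH_L$ blocks of the first. Different runs $E$ determine different families.

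For given $j$ and $L$, the number of possible families is at most
$$K\frac{(C_4jH_L)^{j-1}}{(j-1)!}\le K(3C_4H_L)^j.$$
By (10), all the members of a given family are bad with probability at most $\varpi^{jL}$. Consequently $\Omega$ is bounded by a random variable, not depending on the minimizer, whose expectation is at most
$$K\sum_{j,L\ge1}(jH_L)^2(3C_4H_L)^j\varpi^{jL}\le K\sum_{j,L\ge1}(C\kappa^{-3}\varpi)^{jL}.$$
Since $\nu\ge C_0\{1+\log(1/\kappa)\}$, a large $C_0$ ensures $C\kappa^{-3}\varpi\le e^{-c\nu}\le1/2$. The last display is then at most $4Ke^{-c\nu}$. Hence $h\Omega=O_P(1/\nu)$, and (17) proves (6). ∎

### 4.5. Proof of Theorem 3.3

For each $n$, we choose $\eta_0$ according to which term of $r^2$ is largest. The additive constant plays no role.

Suppose first that $h^{2p'}$ is largest and $h=\delta$. Take $\eta_0=c\delta^p\sin(x/\delta)$ if $p\le m+1$, and $\eta_0=cx^{m+1}$ otherwise. By rescaling and compactness, on each knot interval the squared $L_2$ distance from $\eta_0$ to the polynomials of degree $m$ is at least $c\delta^{2p'+1}$. Summation proves the claim.

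In the remaining cases we choose $\eta_0\in\mathbb H$, so that $\eta^*=\eta_0$. Put $\Phi(u)=S_n(u)-2\lambda J(\eta_0,u)$. Then
$$p\ell(\eta_0+u)-p\ell(\eta_0)=\Phi(u)-R_n(u)-\lambda J(u)\le\Phi(u).\tag{18}$$
For each small fixed $\theta>0$, we construct $v\in\mathbb H$ such that
$$\Phi(v)\ge c\theta r^2,\qquad R_n(v)+\lambda J(v)\le C\theta^2r^2\tag{19}$$
with probability at least $\pi_0>0$. The constants $c,C,\pi_0$ will not depend on $\theta$. Let $\mathcal N$ be a family of order $1/h$ B-splines of $\mathbb H$ with disjoint supports inside $(0,1)$.

*Case 1: $1/\nu$ is largest.* Take $\eta_0$ constant and
$$v=\theta\nu^{-1/2}\sum_{N\in\mathcal N}\operatorname{sgn}\{S_n(N)\}N.$$
We have $\mathbb ES_n(N)^2\asymp h/n$. By (4), $\mathbb ES(N)^4\le Ch$, so $\mathbb ES_n(N)^4\le C(h/n)^2$ because $\nu\ge1$. Hölder's inequality gives $\mathbb E|S_n(N)|\ge c(h/n)^{1/2}$.

Thus $\sum_{\mathcal N}|S_n(N)|$ has mean at least $c\nu^{-1/2}$ and second moment at most $C/\nu$. The Paley–Zygmund inequality gives the first part of (19). For the second, $\lambda J(v)\le C\theta^2/\nu$, and (7) with Markov's inequality bounds $R_n(v)$.

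*Case 2: $h^{2p'}$ is largest and $h>\delta$.* Then $\kappa=1$ and $p=p'\le q$. Take $f=ch^p\sum_{\mathcal N}N$, $\eta_0=f$ and $v=-\theta f$. The Markov and Poincaré inequalities show that (1) holds and that $\lambda J(f)\asymp h^{2p}$.

*Case 3: $\kappa^2h^{2q+1}$ is largest.* Take $\eta_0=cx^q$ and
$$v=-\theta\kappa h^q\{(x-x_{K-1})_+/h\}^m.$$
Here $J(\eta_0,u)=c\,q!\,[u^{(q-1)}]_0^1$ for every $u$.

In Cases 2 and 3, $-\lambda J(\eta_0,v)\asymp\theta r^2$, $\|v\|_h\le C\theta r$ and $\|v\|_\infty\to0$. Also $S_n(v)=O_P(rn^{-1/2})=o_P(r^2)$. Hence (19) follows from (4) and Markov's inequality.

Now fix $\theta$ small. By (18), (19) and maximality, $\Phi(\hat u)\ge cr^2$ with probability at least $\pi_0$. We claim that, for each $\alpha\in(0,1)$,
$$|\Phi(u)|\le(C+\Xi_\alpha)\,r\,\{\alpha\|u\|_h+C_\alpha\|u\|_2\}\quad\text{for all }u\in W^q,\tag{20}$$
where $\mathbb E\Xi_\alpha^2\le C$ uniformly in $\alpha$.

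For the score, apply (8) with $q=1$ to blocks of length of order $\alpha^2h$, and sum by the Cauchy–Schwarz inequality. This gives
$$|S_n(u)|\le\Xi_\alpha(n\alpha^2h)^{-1/2}(\|u\|_2+\alpha^2h\|u'\|_2),$$
and $h\|u'\|_2\le C\|u\|_h$.

The penalty term in $\Phi$ vanishes in Case 1. In Case 2, integration by parts on each block bounds it by $Ch^{p+q}\sum_k\|u^{(q-1)}\|_{\infty,I_k}$. In Case 3, it is at most $C\lambda\|u^{(q-1)}\|_{\infty,I_1\cup I_K}$. Lemma 2.1(a) now gives (20).

By (6), with probability at least $\pi_0/2$ we have simultaneously $\Phi(\hat u)\ge cr^2$, $\|\hat u\|_h\le Cr$ and $\Xi_\alpha\le C$. These constants do not depend on $\alpha$. Taking $\alpha$ small in (20) gives $\|\hat u\|_2\ge cr$. ∎

### 4.6. Proof of Theorem 3.4

Here $\gamma\to\infty$, so eventually $\kappa<1$ and $h=\delta$. Put $\vartheta=(\kappa\vee h)^{1/3}$. Then $\nu\kappa\le\vartheta^2$ for large $n$.

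Choose order $1/h$ disjoint windows $V$, each made of $2m+1$ consecutive knot intervals. Let $I$ be the middle interval of $V$. Let $\mathcal E_V$ be the event that:

- $V$ contains exactly two design points, $X_i$ and $X_j$;
- both lie in $I$, at a distance between $\vartheta|I|$ and $2\vartheta|I|$;
- their errors differ by at least $2$.

Suppose $\mathcal E_V$ occurs, and put $A=\|\hat\eta\|_{\infty,V}$. Expand $(x-X_j)/(X_i-X_j)$ in B-splines, and keep only those that do not vanish on $I$. The resulting spline $v$ is supported in $V$, with $v(X_i)=1$, $v(X_j)=0$ and $\|v\|_\infty\le C/\vartheta$. The normal equation in direction $v$ and Markov's inequality give
$$|Y_i-\hat\eta(X_i)|=n\lambda|J(\hat\eta,v)|\le C\nu\kappa A/\vartheta\le C\vartheta A.$$
The same holds for $j$. Also $|\hat\eta(X_i)-\hat\eta(X_j)|\le C\vartheta A$, while $|Y_i-Y_j|\ge1$ by (1). Thus $A\ge c/\vartheta$, and
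$$\|\hat\eta\|_{2,V}^2\ge ch\vartheta^{-2}.$$

Write $|V|$ for the length of $V$. For small $c_0$,
$$\mathbb P(\mathcal E_V)\ge c\binom n2\vartheta h^2(1-|V|)^{n-2}\ge c\vartheta e^{-C\nu}\ge c\vartheta^{3/2}.$$
For distinct windows, $1-|V|-|V'|\le(1-|V|)(1-|V'|)$. The multinomial formula therefore gives
$$\mathbb P(\mathcal E_V\cap\mathcal E_{V'})\le(1+Ch)\,\mathbb P(\mathcal E_V)\,\mathbb P(\mathcal E_{V'}).$$
The expected number of events that occur is at least $c\vartheta^{3/2}/h\ge c\vartheta^{-3/2}\to\infty$. By Chebyshev's inequality, at least half this number occur with probability tending to one. Then $\|\hat\eta\|_2^2\ge c\vartheta^{-1/2}\to\infty$. ∎

## 5. Lemmas for verifying Condition 3.3

**Lemma 5.1.** *Let $l(g;X,Y)=-\varrho(Y,g(X))$, where $\varrho(y,\cdot)$ is convex and lower semicontinuous. Let the density of $X$ be bounded away from zero and infinity. Put*
$$\Delta(t)=\varrho(Y,\eta_0(X)+t)-\varrho(Y,\eta_0(X)).$$
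*Suppose that, for some random variable $G$ and all $|t|\le c$,*
$$|\Delta(t)|\le G|t|,\qquad\mathbb E(e^{cG}\mid X)\le C,\qquad ct^2\le\mathbb E\{\Delta(t)\mid X\}\le Ct^2.$$
*Then Condition 3.3 holds.*

*Proof.* Let $\psi=\Delta'(0+)$. Dominated convergence gives $\mathbb E(\psi\mid X)=0$. Take $S(u)=-\psi u(X)$ and $R(u)=\Delta(u(X))-\psi u(X)$. For small $\|u\|_\infty$, both are bounded in modulus by $2G|u(X)|$, and $\mathbb ER(u)\asymp\|u\|_2^2$. Apply $e^z\le1+z+z^2e^{|z|}$, with $B$ small. ∎

**Lemma 5.2.** *Suppose that the representation in Condition 3.3 holds. Suppose also that, for $\|u\|_\infty\le1$,*
$$R(u)\le C,\qquad\mathbb ER(u)\asymp\|u\|_2^2,\qquad\mathbb Ee^{S(u)-R(u)}\le1.$$
*Then (4) holds with $B=1/2$.*

*Proof.* Boundedness gives $\mathbb Ee^{R(u)}\le1+C\,\mathbb ER(u)$. By the Cauchy–Schwarz inequality,
$$(\mathbb Ee^{S(u)})^2\le\mathbb Ee^{S(2u)-R(2u)}\;\mathbb Ee^{R(2u)}\le1+C\|u\|_2^2.\qquad∎$$

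## 6. Application I: regression, generalized regression and quantile regression

Let the design density be bounded away from zero and infinity. In these examples, the variance hypothesis of Theorem 3.3 holds if $\mathbb E(\psi^2\mid X)\ge c$.

**Quantile regression.** Suppose that the conditional density of $Y-\eta_0(X)$ is bounded away from zero and infinity near zero, as in HS. Lemma 5.1 applies to the check loss with $G=1$. No moment assumption is needed.

**Generalized regression.** Consider a convex exponential-family loss $\varrho(y,t)=\phi_2(t)-\phi_1(t)y$, with $\phi_1$ and $\phi_2$ twice continuously differentiable. Let $\eta_0$ take values in a compact subset of the open parameter interval, on which the Fisher information is positive. Suppose that the conditional mean is correctly specified and that $\mathbb E(e^{c|Y|}\mid X)\le C$. Lemma 5.1 applies with $G=C(1+|Y|)$.

The exponential moment is an addition to the assumptions of HS. It holds automatically for bounded responses, and when the exponential family is the true model. Theorem 3.1 does not need it.

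**Least squares.** Here *Theorem 3.2(i) holds assuming only $\operatorname{Var}(Y\mid X)\le C$.*

To see this, note that Lemma 5.1 covers both zero errors and standard normal errors. In these cases the set of maximizers is nonempty and bounded with probability tending to one. Hence the form $n^{-1}\sum g(X_i)^2+\lambda J(g)$ is positive definite on $\mathbb G$, an event that depends only on the design. On this event, for arbitrary errors $\varepsilon_i$,
$$\hat\eta=\tilde\eta+\sum_i\varepsilon_ig_i,$$
where the noiseless fit $\tilde\eta$ and the functions $g_i$ depend only on the design.

Applying (6) with zero errors gives $\|\tilde\eta-\eta^*\|_h=O_P(r)$. Applying it with $\eta_0=0$ and standard normal errors $z_i$ gives $\|\sum z_ig_i\|_h=O_P(r)$. Given the design, the fourth moment of this norm is at most three times the square of its second moment. The Paley–Zygmund inequality therefore yields $\sum\|g_i\|_h^2=O_P(r^2)$. Finally, the conditional expectation of $\|\sum\varepsilon_ig_i\|_h^2$ is at most $C\sum\|g_i\|_h^2$.

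## 7. Application II: densities, hazards and drifts

These examples require no assumptions beyond those of HS. In each, $\eta_0$ is bounded.

**Density estimation.** Let $X$ have density $f_0=e^{\eta_0}$. Following Silverman (1982), take $l(g;X)=g(X)-\int e^g$. Maximizing over the additive constant in $g$ shows that this gives the same density estimator as the criterion of HS. Here
$$S(u)=u(X)-\int uf_0,\qquad R(u)=\int(e^u-1-u)f_0.$$
With $z=\int e^uf_0$, we have $\mathbb Ee^{S(u)-R(u)}=ze^{1-z}\le1$, so Lemma 5.2 applies. If $u$ is supported in $A$, then $\mathbb ES(u)^2\ge\mathbb P(X\notin A)\,\mathbb Eu(X)^2$. This verifies the variance hypothesis of Theorem 3.3.

**Counting process regression.** Let $N$ have intensity $Y(t)e^{\eta_0(X(t))}$ on a bounded time interval, where $X$ is predictable and $Y$ is a predictable indicator. Suppose that the measure $A\mapsto\mathbb E\int Y(t)\mathbf 1_A(X(t))\,dt$ has a density bounded away from zero and infinity. Then
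$$S(u)=\int u(X)\{dN-Ye^{\eta_0(X)}dt\},\qquad R(u)=\int\{e^{u(X)}-1-u(X)\}Ye^{\eta_0(X)}\,dt.$$

**Drift estimation.** Let $dY=\eta_0(X)\,dt+\sigma\,d\mathsf B$ on a bounded time interval, where $\mathsf B$ is a Brownian motion and the known function $\sigma$ is bounded away from zero and infinity. Let $Z$ be the predictable observation indicator, and impose the preceding density assumption with $Z$ as the indicator. Then
$$S(u)=\int Zu(X)\sigma^{-1}\,d\mathsf B,\qquad R(u)=\tfrac12\int Zu(X)^2\sigma^{-2}\,dt.$$
The stochastic Fubini theorem gives a version of $S$ satisfying (5).

In the last two models, $e^{S(u)-R(u)}$ is the terminal value of a nonnegative local martingale starting at one. Lemma 5.2 therefore applies. The martingale isometry gives $\mathbb ES(u)^2\asymp\|u\|_2^2$, so Theorem 3.3 applies as well.

## References

Cattaneo, M. D., Feng, Y. and Shigida, B. (2024). Uniform estimation and inference for nonparametric partitioning-based M-estimators. arXiv:2409.05715.

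Claeskens, G., Krivobokova, T. and Opsomer, J. D. (2009). Asymptotic properties of penalized spline estimators. *Biometrika* **96**, 529–544.

Eggermont, P. P. B. and LaRiccia, V. N. (2006). Uniform error bounds for smoothing splines. arXiv:math/0612776.

Eilers, P. H. C. and Marx, B. D. (1996). Flexible smoothing with B-splines and penalties. *Statist. Sci.* **11**, 89–121.

Fischer, S. and Steinwart, I. (2020). Sobolev norm learning rates for regularized least-squares algorithms. *J. Mach. Learn. Res.* **21**.

Huang, J. Z. (2001). Concave extended linear modeling: a theoretical synthesis. *Statist. Sinica* **11**, 173–197.

Huang, J. Z. (2003). Asymptotics for polynomial spline regression under weak conditions. *Statist. Probab. Lett.* **65**, 207–216.

Huang, J. Z. and Su, Y. (2021). Asymptotic properties of penalized spline estimators in concave extended linear models: rates of convergence. *Ann. Statist.* **49**, 3383–3407.

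Kalogridis, I., Claeskens, G. and Van Aelst, S. (2022). Robust and efficient estimation of nonparametric generalized linear models. arXiv:2201.11466.

Kalogridis, I. and Van Aelst, S. (2020). Robust penalized spline estimation with difference penalties. arXiv:2012.13295.

O'Sullivan, F. (1986). A statistical perspective on ill-posed inverse problems. *Statist. Sci.* **1**, 502–518.

Rice, J. and Rosenblatt, M. (1983). Smoothing splines: regression, derivatives and deconvolution. *Ann. Statist.* **11**, 141–156.

Schmidt-Hieber, J. and Zamolodtchikov, P. (2024). Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. *Bernoulli* **30**.

Schumaker, L. L. (1981). *Spline Functions: Basic Theory*. Wiley.

Silverman, B. W. (1982). On the estimation of a probability density function by the maximum penalized likelihood method. *Ann. Statist.* **10**, 795–810.

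Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10**, 1040–1053.

*Sup-norm convergence rates of nonparametric least squares estimators via local perturbations* (2026). arXiv:2612.09358.

Utreras, F. (1988). Boundary effects on convergence rates for Tikhonov regularization. *J. Approx. Theory* **54**, 235–249.

Xiao, L. (2019). Asymptotic theory of penalized splines. *Electron. J. Stat.* **13**, 747–794.
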